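# VISCOSITY AND DISTRIBUTIONAL SUBSOLUTIONS OF CONVEX SUBEQUATIONS: A SHORT PROOF OF THEIR EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A convex differential inequality of second order can be interpreted in the viscosity sense or in the sense of distributions. Harvey and Lawson showed that the two interpretations agree when the inequality is regular and second-order complete. This paper gives a short proof of their theorem. The convex geometry is reduced to a rank argument, and the potential theory to a comparison with the heat flow on a ball. An example shows how the regularity hypothesis must be understood.

**TABLE OF CONTENTS**

1. Introduction.
2. Convex Constraints and Their Linear Consequences.
3. Reduction to Elliptic Inequalities.
4. The Heat Kernel of a Ball.
5. The Equivalence for Linear Inequalities.

Appendix A. The Regularity Hypothesis.

## 1. Introduction.

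A convex subequation $F$ on a manifold $X$ restricts the 2-jet of a function at each point $x$ to a convex set $F_x$. An upper semi-continuous function can be tested against this restriction by touching it from above with $C^2$ functions. This gives the class $F^{\rm visc}(X)$. A distribution can be tested against the smooth linear inequalities $Lu\ge\lambda$ which $F$ implies. We call these $(L,\lambda)$ **admissible pairs**, and they give the class $F^{\rm dist}(X)$.

Two hypotheses are used to compare the classes. *Second-order completeness* says that $F$ involves second derivatives in all the variables. *Regularity* says that the admissible pairs cut out each $F_x$. Precise definitions are in Section 2. For $u\in L^1_{\rm loc}$, set
$$
u^\sharp(x)\ \equiv\ \lim_{r\searrow0}\ \operatorname*{ess\,sup}_{B_r(x)}u. \tag{1.1}
$$
The following is the main theorem of [HL₁].

**THEOREM 1.1. (Harvey–Lawson).** *Let $F$ be a convex subequation on a manifold $X$ which is regular and second-order complete.*

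*(A) Every $u\in F^{\rm visc}(X)$ is locally integrable, and the distribution it defines lies in $F^{\rm dist}(X)$.*

*(B) Every $u\in F^{\rm dist}(X)$ is locally integrable and has exactly one representative in $F^{\rm visc}(X)$, namely $u^\sharp$.*

One point about the statement needs care. Definition 8.5 of [HL₁] words regularity as the possibility of extending certain operators $L$ smoothly from a point. The proof there also uses a smooth right-hand side $\lambda$ for the extension, which the definition does not mention. Without this requirement part (B) is false (Example A.2). With it, that definition implies the one used here (Remark 2.4). Every class of subequations stated to be regular in [HL₁] is covered by Theorem 1.1 (Proposition A.1).

The first step is to pass to elliptic operators.

**THEOREM 1.2. (Reduction).** *Let $F$ be as in Theorem 1.1. Then an elliptic admissible pair exists near each point of $X$. Moreover, in either of the two senses, $u$ is $F$-subharmonic if and only if $Lu\ge\lambda$ for every elliptic admissible pair $(L,\lambda)$.*

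### The Linear Case.

Let $B\subset{\bf R}^n$ be an open ball. Let $\lambda$ and the coefficients of
$$
Lu\ =\ \langle a,D^2u\rangle+\langle b,Du\rangle+cu \tag{1.2}
$$
be smooth near $\overline B$, with $a$ positive definite and $c\le0$.

**THEOREM 1.3.** *(A) Suppose $u$ is upper semi-continuous on $\overline B$, and that on $B$ we have $u\not\equiv-\infty$ and $Lu\ge_{\rm visc}\lambda$. Then $u\in L^1_{\rm loc}(B)$, $Lu\ge_{\rm dist}\lambda$, and $u=u^\sharp$ at every point of $B$.*

*(B) Suppose $v\in\mathcal D'(B)$ and $Lv\ge_{\rm dist}\lambda$. Then $v\in L^1_{\rm loc}(B)$, and $v^\sharp$ is an upper semi-continuous representative of $v$ with $Lv^\sharp\ge_{\rm visc}\lambda$.*

Both parts come from the Dirichlet heat flow $P_t$ of $L$ on $B$. Take $\lambda=0$. The flow of a smooth function is smooth, so it can serve as a viscosity test function. For a negative viscosity subsolution this gives
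$$
u\ \le\ P_tu,
$$
and each of the three assertions in (A) follows in a few lines. For a distributional subsolution $v$ and a cut-off function $\chi$, the smooth functions $P_t(\chi v)+Ct^2$ decrease locally as $t\searrow0$. Their limit is the representative in (B).

### Earlier Work.

In [HL₁] the reduction rests on a study of stable half-spaces, edges and polar cones. The linear case passes through a third class, the functions which satisfy comparison with $L$-harmonic functions (see also [HL₂, Appendix A]). It uses Green and Poisson kernels, Perron solutions, the smoothness of viscosity solutions, and a theorem of Hervé and Hervé [HH] for the distributional inequality. None of these is needed here. The only results on differential equations that we quote are the textbook facts listed in Section 4.

Ishii [I] proved the linear equivalence for continuous functions, allowing degenerate operators. Itô, who constructed the heat kernel for variable coefficients [It₁], proved in [It₂] that classical superharmonic functions are locally integrable distributional supersolutions. Monotone smooth approximation of weak subsolutions goes back to Littman [L].

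The use of a semigroup is also an old idea. The inequality $u\le P_tu$ and the monotone limit as $t\searrow0$ are, up to sign, the basis of the theory of excessive functions [BG]. The closest recent work is that of Mondino and Semola [MS] and of Gigli, Mondino and Semola [GMS]. They show that viscosity, distributional and heat flow bounds for the Laplacian on RCD spaces are equivalent, in [GMS] for bounded semi-continuous functions. That paper passes from viscosity bounds to distributional ones through the comparison class, and obtains the semi-continuous representative from Moser iteration. The point of Section 5 is that the heat flow alone does both jobs, even for unbounded functions and arbitrary distributions.

**Proof of Theorem 1.1.** By Theorem 1.2, $X$ is covered by coordinate balls with an elliptic admissible pair defined near the closure. All the inequalities in question are local.

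Let $u\in F^{\rm visc}(X)$. On each such ball, Theorem 1.3(A) shows that $u$ is either locally integrable or identically $-\infty$. By connectedness the same alternative holds on each component of $X$, and the second case is excluded by Definition 2.1. Theorem 1.3(A) now gives $Lu\ge_{\rm dist}\lambda$ for every elliptic admissible pair. Hence $u\in F^{\rm dist}(X)$ by Theorem 1.2. It also gives $u=u^\sharp$, which proves the uniqueness in (B).

Let $u\in F^{\rm dist}(X)$. By Theorem 1.3(B), $u$ is locally integrable and $u^\sharp$ is an upper semi-continuous representative. Formula (1.1) involves no operator, so this one function satisfies $Lu^\sharp\ge_{\rm visc}\lambda$ for all elliptic admissible pairs. Hence $u^\sharp\in F^{\rm visc}(X)$ by Theorem 1.2. ∎

## 2. Convex Constraints and Their Linear Consequences.

Let $J^2(X)$ be the bundle of 2-jets. In coordinates a jet is a triple $(r,p,A)\in{\bf R}\times{\bf R}^n\times{\rm Sym}^2({\bf R}^n)$. As in [HL₁], a **convex subequation** is a closed set $F\subset J^2(X)$ with convex fibres $F_x$ which satisfies:

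- **(P), (N)** If $(r,p,A)\in F_x$, $P\ge0$ and $s\ge0$, then $(r-s,p,A+P)\in F_x$.
- **(T)** $F=\overline{{\rm Int}\,F}$, $\ F_x=\overline{{\rm Int}\,F_x}$, and ${\rm Int}\,F_x=({\rm Int}\,F)_x$.

It is **second-order complete** if for each $x$ there are $r,p$ such that the set $\{A:(r,p,A)\in F_x\}$ cannot be described by a condition on the restriction $A|_W$ to a proper subspace $W\subset{\bf R}^n$. In particular, each $F_x$ is then non-empty.

### The Viscosity Class.

Let $u$ be upper semi-continuous with values in $[-\infty,\infty)$. A **test function** for $u$ at $x$ is a $C^2$ function $\varphi$ with $\varphi\ge u$ near $x$ and $\varphi(x)=u(x)$. We write $Lu\ge_{\rm visc}\lambda$ if $L\varphi(x)\ge\lambda(x)$ for all such $x$ and $\varphi$.

**Definition 2.1.** The class $F^{\rm visc}(X)$ consists of those $u$ for which the 2-jet at $x$ of every test function at $x$ lies in $F_x$. As in [HL₁, §9], we exclude functions which are identically $-\infty$ on a component of $X$.

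### The Distributional Class.

A linear operator $L$ of the form (1.2) defines a linear functional $L_x$ on the 2-jets at $x$.

**Definition 2.2.** An **admissible pair** on an open set $\Omega\subset X$ consists of an operator $L$ with smooth coefficients and a function $\lambda\in C^\infty(\Omega)$ such that
$$
L_x(J)\ \ge\ \lambda(x)\qquad\text{for all }x\in\Omega\text{ and }J\in F_x.
$$
The pair is **elliptic** if $a$ is positive definite on $\Omega$. The class $F^{\rm dist}(X)$ consists of the distributions $u$ with $Lu\ge_{\rm dist}\lambda$ on $\Omega$ for every admissible pair.

Sums and positive multiples of admissible pairs are admissible. Since the fibres of $F$ are non-empty, (P) and (N) force $a\ge0$ and $c\le0$.

**Definition 2.3.** $F$ is **regular** if for each $x$ and each jet $J\notin F_x$ there is an admissible pair near $x$ with $L_x(J)<\lambda(x)$.

For constant coefficients this is just the Hahn–Banach Theorem.

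**Remark 2.4.** The pairs $(\ell,\mu)$, with $\ell$ a linear functional and $\ell\ge\mu$ on $F_x$, form a convex cone. In [HL₁], $\ell$ is called *stable* if some $(\ell,\mu)$ lies in the relative interior of this cone. Suppose that the pairs in the relative interior extend to admissible pairs near $x$. A jet outside $F_x$ is strictly separated from $F_x$ by some pair in the cone, and hence by one in the relative interior, which is dense. So $F$ is regular in the sense of Definition 2.3.

## 3. Reduction to Elliptic Inequalities.

**Proof of Theorem 1.2.** Fix $x$. Among the admissible pairs defined near $x$, choose $(L_0,\lambda_0)$ so that $a_0(x)$ has maximal rank. Let $W$ be the range of $a_0(x)$. For any other admissible pair near $x$, non-negativity gives
$$
\ker\big(a_0(x)+a(x)\big)\ =\ \ker a_0(x)\cap\ker a(x).
$$
By maximality, $a(x)$ vanishes on $\ker a_0(x)=W^\perp$. Therefore $\langle a(x),A\rangle$ depends only on $A|_W$. By regularity, whether $(r,p,A)\in F_x$ depends only on $r$, $p$ and $A|_W$. Completeness forces $W={\bf R}^n$, so $(L_0,\lambda_0)$ is elliptic near $x$.

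In the second assertion, "only if" holds by definition. For the converse, let $(L,\lambda)$ be any admissible pair near $x$. For $\epsilon>0$, the pair
$$
(L+\epsilon L_0,\ \lambda+\epsilon\lambda_0)
$$
is admissible and elliptic on a fixed neighborhood of $x$. Let $\epsilon\to0$. In the distributional case we obtain $Lu\ge_{\rm dist}\lambda$ near $x$, as required. In the viscosity case we obtain $L\varphi(x)\ge\lambda(x)$ for each test function $\varphi$ at $x$. By regularity, the 2-jet of $\varphi$ then lies in $F_x$. ∎

## 4. The Heat Kernel of a Ball.

From now on $B$, $L$ and $\lambda$ are as in Theorem 1.3, and $L^*$ is the formal adjoint of $L$. We quote three classical facts.

**(I) Solvability.** For $g\in C^\infty_{\rm cpt}(B)$ there is a unique function $w(t,x)\equiv P_tg(x)$ in $C^\infty([0,\infty)\times\overline B)$ with
$$
\partial_tw=Lw,\qquad w=0\ \text{ on }\partial B,\qquad w(0,\cdot)=g.
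$$
The same holds for $L^*$, with solution $P_t^*g$ [E, §7.1]. The elliptic problem $Lh=f$ with smooth $f$ and smooth boundary values has a solution $h\in C^\infty(\overline B)$ [GT, Thms. 6.14 and 6.19].

**(II) Maximum principles** [E, §§6.4 and 7.1.4]. We have $|P_tg|\le\sup|g|$, and $P_tg\ge0$ if $g\ge0$. The solution of $Lk=0$ with $k=1$ on $\partial B$ is positive on $\overline B$. If $M$ is a smooth elliptic operator on a connected open set $\Omega$, then a smooth solution $w\ge0$ of $\partial_tw=Mw$ on $(0,\infty)\times\Omega$ which vanishes at a point $(t_0,z_0)$ vanishes for all $t\le t_0$.

**(III) Interior smoothness.** For such $M$, every distribution solution of $\partial_tw=Mw$ on an open subset of ${\bf R}\times\Omega$ is smooth. This is the non-degenerate case of [H, Thm. 1.1].

The next lemma is the standard description of the heat kernel. We recall how it follows from these facts.

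**Lemma 4.1.** *There is a smooth function $K(t,x,y)$ on the complement of $\{t=0,\ x=y\}$ in ${\bf R}\times B\times B$ with the following properties.*

*(a) $K>0$ for $t>0$, and $K=0$ for $t\le0$.*

*(b) $P_tg(x)=\int_BK(t,x,y)g(y)\,dy$ for $t>0$ and $g\in C^\infty_{\rm cpt}(B)$.*

*(c) For a distribution $T$ with compact support in $B$, the function $P_tT(x)\equiv\langle T,K(t,x,\cdot)\rangle$ is smooth for $t>0$, and*
$$
\partial_tP_tT\ =\ LP_tT\ =\ P_tLT,\qquad P_tT\to T\ \text{ in }\mathcal D'(B)\text{ as }t\searrow0.
$$

**Proof.** Let $K$ be the Schwartz kernel of the map $g\mapsto P_tg$, extended by zero to $t<0$. It is a non-negative measure by (II). Uniqueness in (I) gives $\partial_tP_tg=LP_tg=P_tLg$, which means that
$$
(\partial_t-L_x)K\ =\ (\partial_t-L_y^*)K\ =\ \delta(t)\,\delta(x-y). \tag{4.1}
$$
Here the subscripts indicate the variable of differentiation. Thus $\partial_tK=MK$ away from $\{t=0,\ x=y\}$, where $M=\frac12(L_x+L_y^*)$ is elliptic on $B\times B$. By (III), $K$ is smooth there, and (b) follows. If $K$ had a zero at a time $t_0>0$, then (II) would give $P_tg=0$ for all $g$ and all $0<t\le t_0$. This is impossible, so (a) holds.

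The equations in (c) follow from (4.1). For $g,\psi\in C^\infty_{\rm cpt}(B)$, integration by parts shows that $\int_B(P_sg)(P^*_{t-s}\psi)$ is independent of $s\in[0,t]$. Hence $\int_B\psi(x)K(t,x,\cdot)\,dx=P_t^*\psi$. Since $P_t^*\psi\to\psi$ in $C^\infty(\overline B)$, we get $\langle P_tT,\psi\rangle=\langle T,P_t^*\psi\rangle\to\langle T,\psi\rangle$. ∎

## 5. The Equivalence for Linear Inequalities.

**Proof of Theorem 1.3(A).** Choose $h\in C^\infty(\overline B)$ with $Lh=\lambda$. After adding a large multiple of the function $k$ in (II), we have $h>u$ on $\overline B$. Replacing $u$ by $u-h$, we may assume that $\lambda=0$ and $u<0$ on $\overline B$. The main step is the inequality
$$
u(x)\ \le\ \int_BK(t,x,y)\,u(y)\,dy\qquad\text{for all }x\in B\text{ and }t>0. \tag{5.1}
$$

Let $g\in C^\infty_{\rm cpt}(B)$ satisfy $g\ge u$, and set $w(t,x)=P_tg(x)$. For $\epsilon,\tau>0$, the upper semi-continuous function $u(x)-w(t,x)-\epsilon t$ attains its maximum on $[0,\tau]\times\overline B$ at some point $(t,x)$. Suppose the maximum is positive. Then $t>0$, $x\in B$, and $m\equiv u(x)-w(t,x)>0$. Maximality in the space variable makes $w(t,\cdot)+m$ a test function for $u$ at $x$. Maximality in time gives $\partial_tw(t,x)\le-\epsilon$. Thus
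$$
0\ \le\ Lw(t,x)+c(x)m\ \le\ \partial_tw(t,x)\ \le\ -\epsilon,
$$
a contradiction. Hence $u\le P_tg$ for all $t$. Since $u$ is negative and upper semi-continuous, it is the limit on $B$ of a decreasing sequence of non-positive functions $g\in C^\infty_{\rm cpt}(B)$. Monotone convergence gives (5.1).

*Integrability.* Apply (5.1) at a point where $u(x)>-\infty$. Since $K(1,x,\cdot)$ is continuous and positive, and $u<0$, we get $u\in L^1_{\rm loc}(B)$.

*The distributional inequality.* Let $\chi\in C^\infty_{\rm cpt}(B)$ with $0\le\chi\le1$, and set $T=\chi u$. Then $u\le T$, so (5.1) gives $u\le P_tT$. On the interior of $\{\chi=1\}$ we have $T=u$, and Lemma 4.1(c) gives
$$
0\ \le\ \frac{P_tT-T}{t}\ =\ \frac1t\int_0^tP_sLT\,ds\ \longrightarrow\ LT\ =\ Lu
$$
in the sense of distributions. As $\chi$ is arbitrary, $Lu\ge_{\rm dist}0$ on $B$.

*The pointwise values.* Upper semi-continuity gives $u^\sharp\le u<0$. Fix $x$ and a number $\kappa$ with $u^\sharp(x)<\kappa<0$. If $0\le\chi\le1$ is a cut-off function with $\chi(x)=1$ and sufficiently small support, then $u\le\kappa\chi$ almost everywhere on $B$. By (5.1),
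$$
u(x)\ \le\ \kappa\,P_t\chi(x)\ \longrightarrow\ \kappa\qquad\text{as }t\searrow0.
$$
Hence $u(x)\le u^\sharp(x)$. ∎

**Proof of Theorem 1.3(B).** Subtracting a smooth solution of $Lh=\lambda$, we may assume that $\lambda=0$. Fix a ball $B'\Subset B$ and a function $\chi\ge0$ in $C^\infty_{\rm cpt}(B)$ with $\chi=1$ near $\overline{B'}$. Then
$$
L(\chi v)\ =\ \chi Lv+S,
$$
where $\chi Lv\ge0$ and $S$ has compact support in $B-\overline{B'}$. For $x$ outside the support of $S$, the function $\langle S,K(t,x,\cdot)\rangle$ is smooth in $(t,x)$ across $t=0$ and vanishes for $t\le0$. So $|P_tS|\le Ct$ on $B'$ for $0<t\le1$. By Lemma 4.1, the smooth functions $w_t\equiv P_t(\chi v)$ satisfy
$$
\partial_tw_t\ =\ Lw_t\ =\ P_t(\chi Lv)+P_tS\ \ge\ -Ct\qquad\text{on }B'. \tag{5.2}
$$
Therefore $u_t\equiv w_t+Ct^2$ decreases as $t\searrow0$ to an upper semi-continuous function $u$ on $B'$. Also $u_t\to v$ in $\mathcal D'(B')$. Testing against non-negative functions and using monotone convergence, we see that $u\in L^1_{\rm loc}(B')$ and that $u$ represents $v$.

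The inequality $Lu\ge_{\rm visc}0$ follows by the usual stability argument (cf. [CIL, §6]). Let $\varphi$ be a test function for $u$ at $x$. After adding $|y-x|^4$ to $\varphi$, we have $u<\varphi$ on $D-\{x\}$ for a small closed ball $D$ about $x$. Let $x_t$ maximize $u_t-\varphi$ on $D$, with maximum value $m_t\ge0$. The compact sets $D\cap\{u_t\ge\varphi\}$ decrease to $\{x\}$, so $x_t\to x$. For each fixed $s$ we then have $\limsup_{t\to0}m_t\le u_s(x)-\varphi(x)$, and so $m_t\to0$. For small $t$, the point $x_t$ is an interior maximum of $w_t-\varphi$, and (5.2) gives
$$
-Ct\ \le\ Lw_t(x_t)\ \le\ L\varphi(x_t)+c(x_t)\,(m_t-Ct^2).
$$
In the limit, $L\varphi(x)\ge0$.

Finally, part (A) applied on smaller balls gives $u=u^\sharp=v^\sharp$ on $B'$. Since $B'$ is arbitrary, the proof is complete. ∎

## Appendix A. The Regularity Hypothesis.

Nothing in this appendix is used in the proof of Theorem 1.1. Its purpose is to compare Definition 2.3 with [HL₁, §8].

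### A Sufficient Condition.

The **edge** of a non-empty closed convex set is the largest vector subspace whose translations preserve the set. The most general criterion for regularity given in [HL₁] is that the edges of the fibres form a smooth sub-bundle. This includes subequations with no edge, and those which are locally affinely jet-equivalent to constant coefficient ones. The criterion remains valid for Definition 2.3.

**Proposition A.1.** *Let $F$ be a convex subequation with non-empty fibres whose edges form a smooth sub-bundle of $J^2(X)$. Then $F$ is regular.*

**Proof.** Fix $x_0$ and $J_0\notin F_{x_0}$. Divide by the sub-bundle of edges and trivialize the quotient near $x_0$. Then $F$ is still closed, and its fibres are convex subsets of a fixed vector space $V$ which contain no lines. By (T), some $J'\in V$ lies in $F_x$ for all $x$ near $x_0$.

Choose $\ell\in V^*$ and $\mu\in{\bf R}$ with $\ell(J_0)<\mu<\inf_{F_{x_0}}\ell$. Since $F_{x_0}$ contains no line, $V^*$ has a basis of functionals which are bounded below on $F_{x_0}$. Add a small positive multiple of their sum to $\ell$. The strict inequalities persist, and now $\ell(\xi)>0$ whenever $\xi\ne0$ is the direction of a ray in $F_{x_0}$.

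It suffices to show that $\ell>\mu$ on $F_x$ for $x$ near $x_0$, since $(\ell,\mu)$ then pulls back to an admissible pair which excludes $J_0$. Otherwise there are $x_j\to x_0$ and $J_j\in F_{x_j}$ with $\ell(J_j)\le\mu$. Along a subsequence, either the $J_j$ converge to a point of $F_{x_0}$ where $\ell\le\mu$, or the segments $[J',J_j]$ converge to a ray in $F_{x_0}$ whose direction satisfies $\ell(\xi)\le0$. Both are impossible. ∎

### Extending the Operator Is Not Enough.

**Example A.2.** Let $X={\bf R}$. Set $\eta(x)=e^{-1/x^2}$, with $\eta(0)=0$, and define
$$
F_x\ \equiv\ \{(r,p,A):\ A+|x|\,p\ \ge\ \eta(x)\,p^2\}.
$$
This is a convex subequation, and it is second-order complete. At $x\neq0$ the stable functionals $aA+bp+cr$ are those with $a>0$ and $c=0$. At $x=0$ they are those with $a>0$ and $b=c=0$. Each one extends locally, with constant coefficients, to an operator which is stable at every point. So $F$ satisfies the literal wording of [HL₁, Def. 8.5].

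Now let $(L,\lambda)$ be an admissible pair. Then $c=0$, and
$$
a\eta\,p^2+(b-a|x|)\,p\ \ge\ \lambda\qquad\text{for all }p\in{\bf R}.
$$
Hence $\lambda\le0$ and $(b-a|x|)^2\le4a\eta|\lambda|$. If the pair is defined near $0$, it follows that $b-a|x|$ vanishes to infinite order there. The Taylor series of $b$ at $0$ then equals that of $xa$ and also that of $-xa$. So $a$ and $b$ both vanish to infinite order at $0$, and the Dirac mass satisfies
$$
L\delta_0\ =\ 0\ \ge\ \lambda.
$$
The same inequality is clear for pairs defined away from $0$. Thus $\delta_0\in F^{\rm dist}({\bf R})$, although $\delta_0\notin L^1_{\rm loc}$.

Allowing merely measurable $\lambda$ does not change this. If $\psi\ge0$ is smooth with compact support and $\int\lambda\psi>-\infty$, then either $\psi$ or $b-a|x|$ vanishes to infinite order at $0$. In both cases $\langle L\delta_0,\psi\rangle=0\ge\int\lambda\psi$.
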